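\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cay}{\overrightarrow{\operatorname{Cay}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A Short Proof That Finite Two-Generated Abelian Cayley Digraphs
Have Two Arc-Disjoint Hamiltonian Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Park, conjectured by
Darijani--Miraftab--Witte Morris: the Cayley digraph of a finite abelian
group with respect to two distinct nonzero generators contains two
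arc-disjoint Hamiltonian paths.  The paths are obtained by ranking the
fractional parts of multiples of an irrational number, and their arc counts
are weighted counts of lattice points in a triangle.  Two compatible counts
are found by examining the gap that contains the middle value.  All groups
are treated at once, and the only result quoted is Pick's theorem.
\end{abstract}

\section{Introduction}

The study of Hamiltonian paths and cycles in two-generated Cayley digraphs
goes back to Rankin \cite{Rankin}; see \cite{WitteGallian} for a survey.
On a finite abelian group such a digraph always has a Hamiltonian path, but
it need not have a Hamiltonian cycle, even when it is a product of two
directed cycles \cite{TrotterErdos}.  Housman \cite{Housman} described the
coset structure of its Hamiltonian paths, and Curran--Witte
\cite{CurranWitte} classified them by the lattice points of a triangle.
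Darijani--Miraftab--Witte Morris used this classification to find two
arc-disjoint Hamiltonian paths in every product of two directed cycles, and
they conjectured the following statement \cite[Conjecture~1.3]{DMM}.  It was
proved by Park \cite{Park1}.

\begin{theorem}[Main theorem]\label{thm:main}
If a finite abelian group $G$ is generated by two distinct nonzero elements
$a$ and $b$, then $\Cay(G;a,b)$ has two arc-disjoint Hamiltonian paths.
\end{theorem}

We know of two earlier proofs.  The first \cite{Park1} starts from the
Curran--Witte classification and from a reduction to two cyclic families in
\cite{DMM}.  For the harder family it introduces a sector-filling inequality
and derives a cut-reflection theorem from it by a long case analysis.  The
second, also due to Park \cite{Park2}, is part of a more general result on
groups in which $\langle ba^{-1}\rangle$ is normal.  It derives the
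classification by surgery on a torus, combines sector filling with a length
inequality to prove a confinement theorem for pairs of cut sets, determines
the exceptional pairs, and then chooses generators on cosets so as to avoid
them.

The proof below keeps the triangle of Curran--Witte and Park's plan of
deducing reflection from sector filling.  It attaches to the triangle a set
$Z$ of integers, and has two steps.  Section~\ref{sec:paths} constructs a
Hamiltonian path for each element of $Z$ from an explicit formula, so that
neither a classification nor the topology of the torus is needed.
Section~\ref{sec:reflection} finds $z,z'\in Z$ with
\[
        z+z'\in\{|G|-2,\ |G|-1,\ |G|\},
\]
which is the condition in the count criterion of
\cite[Proposition~4.3]{DMM}.

Two observations make the second step short.  First, if multiplicities are
counted in the \emph{closed} triangle, then sector filling becomes stronger
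on the two boundary rays, and no separate endpoint estimate or length
inequality is required.  Second, it is enough to start from the gap of $Z$
that contains $(|G|-1)/2$.  Two applications of sector filling then finish
the argument.  Since we use the whole triangle, there is no reduction to
special families and there are no exceptional parameters.  The further
results of \cite{Park1,Park2}, on products of three cycles and on nonabelian
groups, are not considered here.

\section{Preliminaries on the lattice triangle}\label{sec:prelim}

The digraph $\Cay(G;a,b)$ has an arc from each $x\in G$ to $x+a$ and to
$x+b$.  Fix $G,a,b$ as in Theorem~\ref{thm:main}, and put
\[
        k=|G|,\quad N=k-1,\quad w=b-a,\quad H=\langle w\rangle,\quad
        q=|H|\ge2,\quad n=k/q.
\]
The quotient $G/H$ has order $n$ and is generated by $a+H=b+H$.  Hence
$na=ew$ for some integer $e$.  Let $T$ be the closed triangle with vertices
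\[
        O=(0,0),\qquad A=(q,e),\qquad B=(q,e+n).
\]
Its area is $k/2$.  Up to a change of coordinates, this is the triangle of
\cite{CurranWitte}.

In any triangle with vertices in $\Z^2$, give \emph{weight} $0$ to the three
vertices, weight $1$ to the other lattice points on the boundary, and weight
$2$ to the lattice points in the interior.  Pick's formula then reads as
follows.

\begin{theorem}[Pick \cite{Pick}]\label{thm:pick}
A lattice triangle of area $\Delta>0$ has total weight $2\Delta-1$.
\end{theorem}

Thus $T$ has total weight $N$.  Let $R_0,\ldots,R_s$ be the rays from $O$
that contain a lattice point of $T\setminus\{O\}$, in order of increasing
slope, so that $A\in R_0$ and $B\in R_s$.  The \emph{multiplicity}
$\mu_i\ge1$ is the number of lattice points of $T\setminus\{O\}$ on $R_i$;
points of the side $AB$, including $A$ and $B$, are counted.  For
$0\le i\le s+1$, let $z_i$ be the total weight on $R_0,\ldots,R_{i-1}$.  Then
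\begin{equation}\label{eq:gaps}
        z_0=0,\qquad z_1=\mu_0-1,\qquad z_s=N-(\mu_s-1),\qquad
        1\le z_{i+1}-z_i\le2\mu_i\quad(0<i<s).
\end{equation}
The \emph{cut set} is $Z=\{z_1,\ldots,z_s\}$, and its elements are the
\emph{cut values}.

\begin{lemma}[Extreme cut values]\label{lem:ends}
One has $z_1<N/2<z_s$.
\end{lemma}

\begin{proof}
The numbers $\mu_0=\gcd(q,e)$ and $\mu_s=\gcd(q,e+n)$ divide $q$, and hence
divide $k$.  If one of them were equal to $k$, we would have $n=1$, and
either $a=ew=0$ or $b=(e+1)w=0$.  So both are at most $k/2$, and the claim
follows from \eqref{eq:gaps}.
\end{proof}

\section{Hamiltonian paths from cut values}\label{sec:paths}

\subsection{Two consecutive generators}

We begin with a path in $\Cay(\Z_q;c,c+1)$.  Up to translation, it lists the
ranks of the fractional parts $\{j\theta\}$ for $0\le j<q$.  Such rank
sequences are the inverses of the permutations studied by S\'os \cite{Sos},
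and a congruence for their consecutive differences is known; see
Nagata--Takei \cite{NagataTakei}.  We identify $\Z_q$ with
$\{0,\ldots,q-1\}$, and write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

\begin{lemma}[Rank path]\label{lem:rank}
Let $\theta$ be irrational, and put
\[
        c=\fl{q\theta},\qquad
        d=\sum_{j=1}^{q-1}\bigl(2\fl{j\theta}+1-c\bigr).
\]
Then $0\le d<q$, and the arcs $y\to y+c+[y<d]$, for
$y\in\Z_q\setminus\{d\}$, form a Hamiltonian path on $\Z_q$.
\end{lemma}

\begin{proof}
For $0\le j<q$, let
\[
        x_j=\sum_{i=0}^{q-1}\fl{(j-i)\theta}
           =q\fl{j\theta}-\sum_{i=0}^{q-1}\fl{i\theta}
             -\sum_{i=0}^{q-1}\bigl[\{i\theta\}>\{j\theta\}\bigr].
\]
The fractional parts are distinct, so the last sum takes each value
$0,\ldots,q-1$ once as $j$ varies.  Hence $x_0,\ldots,x_{q-1}$ visits every
residue modulo $q$ once.  For $1\le j<q$, telescoping gives
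\[
        x_j-x_{j-1}=\fl{j\theta}-\fl{j\theta-q\theta}\in\{c,c+1\}.
\]
Call the step \emph{short} or \emph{long} accordingly.  This difference also
equals $\fl{j\theta}+\fl{(q-j)\theta}+1$.  Summing over $j$ shows that
exactly $d$ of the $q-1$ steps are long.

Translate the path in $\Z_q$ so that it ends at $d$.  A long step from $y$
and a short step from $y+1$ would have the same head.  So if $y$ takes a long
step, then $y+1$ either takes a long step or is the terminal vertex.  The $d$
long steps therefore start at the $d$ residues immediately before the
terminal vertex, namely $0,\ldots,d-1$.
\end{proof}

\subsection{Lifting through the cosets}

For $S\subseteq G$, define $F_S\colon G\to G$ by
\[
        F_S(x)=\begin{cases}x+b,&x\in S,\\ x+a,&x\notin S,\end{cases}
\]
and let $D_S$ be the spanning subdigraph of $\Cay(G;a,b)$ with arcs
$x\to F_S(x)$.  Call $S$ \emph{standard} if it consists of some cosets of $H$
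(possibly none) together with a progression $\{g,g+w,\ldots,g+(r-1)w\}$,
$0\le r\le q$, in one further coset.  There are standard sets of every size
$0,\ldots,k$, and the complement of a standard set is standard.  These sets,
the return map used below, and the last paragraph of the preceding proof come
from the arc-forcing method of Rankin and Housman \cite{Rankin,Housman}.

\begin{proposition}[Realization of cut values]\label{prop:paths}
If $z\in Z$ and $S$ is a standard set of size $z$ or $z+1$, then $D_S$ has a
Hamiltonian path.
\end{proposition}

\begin{proof}
Write $z=z_i$, and choose an irrational $\theta$ between the slopes of
$R_{i-1}$ and $R_i$.  Thus $z$ is the weight of $T$ below the line
$y=\theta x$.  Take $c,d$ from Lemma~\ref{lem:rank} and put $t=c-e$.  Since
$e<q\theta<e+n$, we have $0\le t<n$.

We compute $z$ by columns.  The column $x=q$ contributes $t$.  For
$1\le j<q$, the column $x=j$ contributes the number of integers in
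$(je/q,j\theta)$ plus the number in $[je/q,j\theta)$, which is
$2\fl{j\theta}+1-\fl{je/q}-\lceil je/q\rceil$.  Since
$\fl{je/q}+\lceil(q-j)e/q\rceil=e$, we obtain
\[
        z=t+\sum_{j=1}^{q-1}\bigl(2\fl{j\theta}+1-e\bigr)=tq+d.
\]

Hence $|S|=tq+r$, where $r\in\{d,d+1\}$ and so $0\le r\le q$.  It follows
that $S$ consists of $t$ cosets and an $r$-term progression in a further
coset.  (If $r=0$, use any coset disjoint from $S$; if $r=q$, use any coset
contained in $S$.)  Translating $S$ translates $D_S$, so we may assume that
this coset is $H$ and that $S\cap H=\{yw:0\le y<r\}$.

The map $F=F_S$ sends each coset $C$ into $C+a$, and it acts as a translation
on every coset other than $H$.  Any $n$ consecutive steps leave each coset
once, so
\[
        F^n(yw)=yw+na+tw+[y<r]\,w=\bigl(y+c+[y<r]\bigr)w
        \qquad(0\le y<q).
\]
For $y\ne d$ we have $[y<r]=[y<d]$.  By Lemma~\ref{lem:rank}, there is
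$h\in H$ such that $h,F^n(h),\ldots,F^{(q-1)n}(h)$ are distinct.

Since $F^{n-1}$ translates $a+H$ onto $H$, there is $g_0\in a+H$ with
$F^{n-1}(g_0)=h$.  Put $g_j=F^j(g_0)$ for $0\le j<k$.  Then
$g_{n-1},g_{2n-1},\ldots,g_{k-1}$ are distinct.  Suppose that $g_j=g_{j'}$.
Comparing cosets gives $j\equiv j'\pmod n$.  Applying $F$ the same number of
times to both sides therefore moves both indices into
$\{n-1,2n-1,\ldots,k-1\}$, and so $j=j'$.  Thus $g_0,\ldots,g_{k-1}$ is a
Hamiltonian path of $D_S$.
\end{proof}

\section{The reflection estimate}\label{sec:reflection}

\subsection{Sector filling}

The next lemma is the closed-triangle form of the sector-filling inequality
of \cite[Section~3.2]{Park1}.

\begin{lemma}[Closed sector filling]\label{lem:sector}
For $0\le i<j\le s$,
\[
        (\mu_i-1)(\mu_j-1)\le z_j-z_{i+1}.
\]
\end{lemma}

\begin{proof}
The right side is the weight of $T$ strictly between $R_i$ and $R_j$.  Let
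$U,V$ be the primitive lattice vectors on these rays.  The triangle $T'$ with
vertices $O,\mu_iU,\mu_jV$ lies in $T$ and has area at least $\mu_i\mu_j/2$.
By Theorem~\ref{thm:pick}, its own total weight is at least $\mu_i\mu_j-1$.
Its two sides through $O$ carry weight $\mu_i+\mu_j-2$, which leaves at least
$(\mu_i-1)(\mu_j-1)$ strictly between the rays.  Each of these remaining
points weighs at least as much in $T$ as in $T'$: it is not a vertex of $T$,
and it is interior to $T$ if it is interior to $T'$.
\end{proof}

\subsection{The central gap}

For $n=1$ the following statement is the cut-reflection theorem of
\cite{Park1}.  The proof compares a gap of $Z$ with the stretch of $Z$ beside
it, in the spirit of Newhouse's gap lemma for Cantor sets \cite{Newhouse}.

\begin{theorem}[Cut reflection]\label{thm:reflection}
There are $z,z'\in Z$, possibly equal, with $|z+z'-N|\le1$.
\end{theorem}

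\begin{proof}
Suppose instead that
\begin{equation}\label{eq:far}
        |z+z'-N|\ge2\qquad\text{for all }z,z'\in Z.
\end{equation}
Then $N/2\notin Z$, so Lemma~\ref{lem:ends} gives an index $1\le j<s$ with
\[
        u:=z_j<N/2<z_{j+1}=:v.
\]
Reversing the order of the rays replaces $Z$ by $\{N-z:z\in Z\}$ and
preserves \eqref{eq:gaps}, \eqref{eq:far} and Lemma~\ref{lem:sector}.  We may
therefore assume that $u+v\ge N$.  By \eqref{eq:far}, $u+v\ge N+2$ and
$2u\le N-2$.

Since $0\le N-v<u$, there is an index $0\le i<j$ with $z_i\le N-v<z_{i+1}$.
As $z_{i+1}\in Z$, \eqref{eq:far} gives $z_{i+1}\ge N-v+2$.  By
Lemma~\ref{lem:sector} and \eqref{eq:gaps},
\[
        (\mu_i-1)(\mu_j-1)\le u-z_{i+1}\le(v-u)+(2u-N)-2\le2\mu_j-4.
\]
Hence $\mu_j\ge2$ and $\mu_i\le2$.  If $i=0$, then $z_{i+1}=\mu_0-1\le1$,
whereas $z_{i+1}\ge N-v+2\ge2$.  So $z_i\in Z$, and \eqref{eq:far} gives
$z_i\le N-v-2$.  But $z_{i+1}-z_i\le2\mu_i\le4$, so
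\begin{equation}\label{eq:near}
        z_i+v=N-2.
\end{equation}

Now apply Lemma~\ref{lem:sector} to the adjacent rays $R_j$ and $R_{j+1}$.
It gives $(\mu_j-1)(\mu_{j+1}-1)\le0$, and so $\mu_{j+1}=1$.  If $j+1=s$,
then $v=N$ by \eqref{eq:gaps}, contrary to \eqref{eq:near}.  Thus
$z_{j+2}\in Z$, and $z_{j+2}\in\{v+1,v+2\}$ by \eqref{eq:gaps}.  Now
\eqref{eq:near} gives $z_i+z_{j+2}\in\{N-1,N\}$, which contradicts
\eqref{eq:far}.
\end{proof}

\begin{remark}
In \cite{Park1,Park2} the boundary rays have multiplicities $\mu_0-1$ and
$\mu_s-1$.  With that convention sector filling alone does not imply
reflection: for $N=10$, the set $\{0,6,8\}$ satisfies it and is at distance
two from its reflection \cite[Section~4]{Park2}.  Lemma~\ref{lem:sector}
rules this set out, because it would have $\mu_1\ge3$ and $\mu_3=3$, but
$z_3-z_2=2$.
\end{remark}

\section{The two-generator theorem}

The last step is the complementation that underlies the count criterion of
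\cite{DMM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:reflection} gives $z,z'\in Z$ with $k-2\le z+z'\le k$.
Choose $m\in\{z,z+1\}$ such that $k-m\in\{z',z'+1\}$, and let $S$ be a
standard set of size $m$.  Its complement is a standard set of size $k-m$.
By Proposition~\ref{prop:paths}, each of $D_S$ and $D_{G\setminus S}$ has a
Hamiltonian path.  These two digraphs use different generators at every
vertex, so the paths are arc-disjoint.
\end{proof}

\begin{example}[A noncyclic group]
Let $G=\Z_2\times\Z_4$, $a=(1,0)$ and $b=(0,1)$, and write $xy$ for $(x,y)$.
Here $w=11$, $q=4$, $n=2$, and we may take $e=0$.  The rays have slopes
$0,\frac14,\frac13,\frac12$ and carry weights $3,1,2,1$, so $Z=\{3,4,6\}$.
Take $z=3$, $z'=4$ and $S=\{00,11,02\}$.  Then $D_S$ and $D_{G\setminus S}$
contain, respectively, the paths
\begin{gather*}
        10\to00\to01\to11\to12\to02\to03\to13,\\
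        03\to00\to10\to11\to01\to02\to12\to13.
\end{gather*}
\end{example}

\section*{Further directions}

The central gap is available because $Z$ is compared with its own reflection.
The nonabelian results of \cite{Park2} compare the cut sets of two different
triangles.  Lemma~\ref{lem:sector} holds in each of them, and it is natural
to ask how far it shortens that comparison.

\end{document}
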